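\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[bookmarks=false]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Lam}{\Lambda}
\newcommand{\Db}{{\bar D}}
\newcommand{\ord}{{\mathrm{ord}}}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\newcommand{\dia}[1]{{\langle #1 \rangle}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\sm}[4]{\big(\begin{smallmatrix}#1 & #2 \\ #3 & #4\end{smallmatrix}\big)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
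\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{subsection}

\title{Ordinary Pseudo-modularity and Cramer's Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wake and Wang-Erickson proved that, under a Vandiver-type hypothesis, the Eisenstein component of the Hida Hecke algebra is a complete intersection and is isomorphic to an ordinary pseudodeformation ring. We give a shorter proof under the same hypotheses. Kummer theory over one cyclotomic field replaces $\Lambda$-adic Poitou--Tate duality, and one application of Cramer's rule replaces the appeal to the numerical criterion.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{WWE18}, Wake and Wang-Erickson attached to a reducible residual pseudorepresentation $\Db$ an ordinary pseudodeformation ring $R^\ord_\Db$, together with a surjection $\phi$ onto the Eisenstein component $\fH$ of a Hida Hecke algebra. The main theorem of their sequel \cite[Thm.\ 4.2.8]{WWE17} says that $\phi$ is an isomorphism of complete intersections as soon as one even eigenspace $X_\theta$ of the Iwasawa class group vanishes. In tame level $1$, this vanishing is predicted by Vandiver's conjecture. The theorem weakens the class group hypotheses in earlier results of Skinner--Wiles \cite{SW97} and Ohta \cite{Oht05}, and it has consequences for Sharifi's conjecture.

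The purpose of this note is to give a simpler proof of that theorem (Theorem \ref{thm:main}). We start from the same unconditional background as \cite{WWE17}: the construction of $R^\ord_\Db$ and $\phi$, Hida theory, the absence of finite submodules in the minus class group, and the computation of the cuspidal Hecke algebra modulo its Eisenstein ideal. The last of these incorporates the Iwasawa Main Conjecture. From there, the original proof passes through a derived $\Lam$-adic Poitou--Tate duality and its spectral sequences, Iwasawa's theorem on local units, the weak Leopoldt conjecture, a universal reducible ordinary representation, and a numerical criterion quoted from \cite{dSRS97}. We quote none of these. The arithmetic is done with Kummer theory and Dirichlet's unit theorem, and the isomorphism criterion is proved from scratch in half a page (Theorem \ref{thm:criterion}).

\subsection{The numerical criterion}
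Theorem \ref{thm:criterion} is a variant of the criterion of Wiles \cite[Appendix]{Wil95} and Lenstra \cite{Len95}. The existing treatments that we know rest on the structure theory of complete intersection and Gorenstein rings; see \cite{dSRS97}, and \cite{BIK21,IKM22} for recent ones. When the relevant ideal is principal, there is an alternative criterion of Berger and Klosin \cite{BK13}. That does not suffice here, since the Eisenstein ideal needs as many generators as an odd eigenspace $X_\chi$, which is not assumed to be cyclic.

Our tool is the \emph{B\'ezoutian}, the determinant of the divided differences of $n$ power series in $n$ variables. Tate \cite[Appendix]{MR70} and Scheja--Storch \cite{SS75} used it to describe the duality of a finite flat algebra that is already known to be a complete intersection. The idea of cutting out a ring by $n$ well-chosen relations is likewise present in \cite{Len95, dSRS97}. Our observation is that the B\'ezoutian can be used before anything is known about that ring: if a linear form on the Hecke algebra sends it to a unit, then the $n$ relations generate all the others. We have not seen this argument elsewhere.

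\subsection{Outline of the proof}
The universal ordinary representation takes values in a generalized matrix algebra with off-diagonal modules $B$ and $C$. The ideal $\cJ=BC$ is the kernel of the Eisenstein augmentation of $R^\ord_\Db$ onto the Iwasawa algebra $\Lam$. The upper right entry gives a surjection $X_\chi(1)\onto B/\cJ B$, and $X_\theta=0$ makes $C$ cyclic. Hence $X_\chi(1)$ surjects onto $\cJ/\cJ^2$. A square presentation of $X_\chi(1)$, with determinant $\xi$, then lifts to $n$ relations among $n$ generators of $R^\ord_\Db$. The Eisenstein family is congruent to a cusp form modulo $\xi$, and their difference divided by $\xi$ is a linear form on $\fH$ that sends the B\'ezoutian to a unit.

The plan of bounding $\cJ/\cJ^2$ by $X_\chi(1)$ is that of \cite{WWE17}. There the universal reducible off-diagonal modules are determined exactly, whereas we need only generators, and these come from classical arguments. The one for $B$ is Ribet's method \cite{Rib76}, in the form used by Ohta \cite{Oht00} and surveyed in \cite{Sha26}. The one for $C$ combines the bound of Bella\"iche--Chenevier \cite[Thm.\ 1.5.5]{BC09} with reflection; Vandiver's conjecture is used in a similar way in \cite{HP92, Kur93, BP18, Deo21}. We give both arguments in full.

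\section{Background: class groups and Hecke algebras}

We use the setting and the normalizations of \cite{WWE17}.

\subsection{Iwasawa modules}
\label{subsec:iwasawa}
Fix a prime $p\ge5$ and a positive integer $N$ with $p\nmid N\varphi(N)$. Write $G=G_{\Q,S}$, where $S$ consists of $\infty$ and the primes dividing $Np$, and write $I_\ell\subset G_\ell\subset G$ for inertia and decomposition groups at $\ell$. Put $K=\Q(\zeta_{Np})$ and $K_\infty=\Q(\zeta_{Np^\infty})$, and let $G_K$ and $G_\infty$ be the subgroups \emph{of $G$} fixing these fields. Then
\[
G/G_\infty=\Delta\times\Gamma,\qquad \Delta=(\Z/Np\Z)^\times,\qquad \Gamma=\Gal(K_\infty/K),
\]
and $\Delta$ has order prime to $p$. The cyclotomic and Teichm\"uller characters are denoted $\kappa$ and $\omega$.

Let $\theta:\Delta\to\overline{\Q}_p^\times$ be an even character, and put $\chi=\omega^{-1}\theta$. The standing hypotheses are:
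\begin{enumerate}[label=(\alph*)]
\item the conductor of $\theta$ is $Np$;
\item $\chi$ is non-trivial on $G_p$;
\item $\theta\ne\omega^2$ in case $N=1$.
\end{enumerate}
Let $\cO=\Z_p[\theta]$, with residue field $\F$. For a $\Z_p[\Delta]$-module $M$, the eigenspace $M_\theta$ is $M\otimes_{\Z_p[\Delta],\theta}\cO$; it is exact in $M$. Set $\Lam=\Z_p\lb\Delta\times\Gamma\rb_\theta=\cO\lb\Gamma\rb$, and let $\dia{-}:G\to\Delta\times\Gamma\to\Lam^\times$ be the tautological character.

Since $p\nmid\varphi(N)$, the Kronecker--Weber theorem shows that $\Gamma$ is the maximal abelian pro-$p$ quotient of $G$. So $\dia{-}$ is the universal deformation of $\theta \bmod p$, and a pro-$p$ character of $G$ that is trivial on $I_p$ is trivial.

Let $X$ be the Galois group of the maximal unramified abelian pro-$p$ extension of $K_\infty$. In the twist $X(1)$, an element $\sigma$ acts as $\kappa(\sigma)\sigma$ does on $X$, so that $X_\chi(1)=X(1)_\theta$ is a $\Lam$-module. By theorems of Iwasawa, it is finitely generated and torsion, and, $\chi$ being odd, it has no non-zero finite submodule \cite[\S13.3 and Prop.\ 13.28]{Was97}. As $\Lam$ is regular of dimension $2$, the projective dimension of this torsion module is at most $1$. It therefore has a square presentation
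\begin{equation}
\label{eq:presentation}
X_\chi(1)\cong\Big(\bigoplus_{j=1}^n\Lam e_j\Big)\Big/\Big\langle\sum_j m_{ij}e_j \ :\ 1\le i\le n\Big\rangle .
\end{equation}
We fix one and put $\xi=\det(m_{ij})$. This is a non-zero generator of the characteristic ideal of $X_\chi(1)$.

\subsection{The Eisenstein congruence}
Let $\fH$ be the Eisenstein local component of Hida's ordinary Hecke algebra for modular forms of tame level $N$ and character $\theta$, and let $\h$ be its cuspidal quotient. The diamond operators make these $\Lam$-algebras, generated by the dual Hecke operators $T^*(q)$ for primes $q$. The Eisenstein family defines a $\Lam$-algebra map $\pi:\fH\to\Lam$, with $\pi(T^*(q))=1+q\dia{q}^{-1}$ for $q\nmid Np$. Let $\I=\ker\pi$, and let $I$ be its image in $\h$. We use two known results.
\begin{itemize}[leftmargin=2em]
\item The $\Lam$-modules $\fH$ and $\h$ are free of finite rank (Hida \cite{Hid86}; see \cite[\S3.1]{WWE18}).
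\item The structure map induces $\Lam/\xi\cong\h/I$. This is Ohta's computation of the congruence module \cite{Oht03}, combined with the Main Conjecture proved by Mazur and Wiles \cite{MW84}; see \cite[Prop.\ 3.2.5]{WWE18}.
\end{itemize}

\begin{lem}
\label{lem:lambda}
There is a $\Lam$-linear map $\lambda:\fH\to\Lam$ such that $\pi(t)=\xi\lambda(t)$ for all $t\in\Ann_\fH(\I)$.
\end{lem}

\begin{proof}
Because $\h$ is free, $\h\to\h/I=\Lam/\xi$ lifts to a $\Lam$-linear map $F:\h\to\Lam$, which we pull back to $\fH=\Lam\oplus\I$. On both summands $\pi\equiv F \pmod \xi$, so $\pi-F=\xi\lambda$ for a linear form $\lambda$. If $t\I=0$, then the image of $t$ in $\h$ is killed by $\xi\in I$. That image is therefore zero, and $F(t)=0$.
\end{proof}

\section{The Ordinary Pseudodeformation Ring}

In \S\S\ref{subsec:universal}--\ref{subsec:phi} we recall the objects that occur in the statement of the theorem. Nothing in this section depends on the vanishing of $X_\theta$.

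\subsection{The universal ordinary representation}
\label{subsec:universal}
A \emph{generalized matrix algebra} (GMA) over a ring $A$ is an associative algebra $E=\sm{A}{B}{C}{A}$, where $B$ and $C$ are $A$-modules and matrices are multiplied by means of a pairing $B\otimes_AC\to A$ \cite[\S1.3]{BC09}. The image of the pairing is an ideal, written $BC$. A homomorphism
\[
\rho=\begin{pmatrix}a&b\\c&d\end{pmatrix}:G\longrightarrow E^\times
\]
has a pseudorepresentation, given by $\tr\rho=a+d$ and $\det\rho=ad-bc$.

Let $\Db$ be the pseudorepresentation of $\omega^{-1}\oplus\theta^{-1}$ over $\F$. Suppose that $A$ is a complete Noetherian local $\cO$-algebra with residue field $\F$, and that $\rho$ is continuous and induces a deformation of $\Db$, with $a$ and $d$ reducing to $\omega^{-1}$ and $\theta^{-1}$. One calls $\rho$ \emph{ordinary} if
\[
b|_{G_p}=0\qquad\text{and}\qquad a|_{I_p}=\kappa^{-1}|_{I_p}.
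\]
The ordinary deformations of $\Db$ are those induced by an ordinary $\rho$. They are represented by a quotient $R=R^\ord_\Db$ of the universal pseudodeformation ring. The construction in \cite[\S\S5.9--5.10]{WWE18} provides the following.
\begin{itemize}[leftmargin=2em]
\item The ring $R$ is a complete Noetherian local $\cO$-algebra with residue field $\F$, and its universal pseudorepresentation is induced by an ordinary $\rho:G\to E^\times$, where $E=\sm{R}{B}{C}{R}$ is a finite $R$-module.
\item The set $\rho(G)$ spans $E$ over $R$, and the values of $\tr\rho$ and $\det\rho$ topologically generate $R$ over $\cO$.
\end{itemize}
From now on, $E$, $B$, $C$, $\rho$, $a$, $b$, $c$, $d$ refer to these universal objects. By \S\ref{subsec:iwasawa}, $R$ has a unique continuous $\Lam$-algebra structure, extending its $\cO$-algebra structure, for which $\det\rho=\kappa^{-1}\dia{-}^{-1}$.

\subsection{The map to the Hecke algebra}
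\label{subsec:phi}
The Galois representations of ordinary modular forms give an ordinary $\fH$-valued deformation of $\Db$, with determinant $\kappa^{-1}\dia{-}^{-1}$ and with trace $q^{-1}T^*(q)$ at an arithmetic Frobenius for $q\nmid Np$ \cite[Cor.\ 7.1.3]{WWE18}. It corresponds to a local $\Lam$-algebra map $\phi:R\to\fH$, and
\begin{equation}
\label{eq:eis}
\pi\circ\phi\circ\tr\rho=\kappa^{-1}+\dia{-}^{-1}.
\end{equation}

The map $\phi$ is surjective \cite[Lem.\ 7.1.4]{WWE18}, for the usual reason. Only the operators $T^*(\ell)$ with $\ell\mid Np$ are in question. By (a) and (b), some Frobenius lift $\sigma\in G_\ell$ has $\chi(\sigma)\ne1$. The characteristic polynomial of $\rho(\sigma)$ then has two residually distinct roots in $R$, by Hensel's lemma. By local-global compatibility, $\kappa(\sigma)^{-1}T^*(\ell)$ is a root of its image over $\fH$, and so it is the image of one of these two roots.

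\subsection{The reducibility ideal}
Put $\cJ=\ker(\pi\circ\phi)$, so that $R/\cJ=\Lam$, and let $e=\sm{1}{0}{0}{0}\in E$. The next lemma is also in \cite{WWE18}; here is a direct proof.

\begin{lem}
\label{lem:J}
We have $\cJ=BC$. Modulo $\cJ$, we have $a=\kappa^{-1}$ and $d=\dia{-}^{-1}$.
\end{lem}

\begin{proof}
By \eqref{eq:eis}, the congruence $\tr(xyz)\equiv\tr(xzy)\pmod\cJ$ holds for $x,y,z\in\rho(G)$, and hence for all $x,y,z\in E$. Taking $x=e$, $y\in B$ and $z\in C$ gives $BC\subset\cJ$.

Modulo $BC$, the functions $a$ and $d$ are characters. The character $a\kappa$ is residually trivial and trivial on $I_p$, so it is trivial. The determinant then gives $d=\dia{-}^{-1}$. Thus all traces and determinants lie in the image of $\Lam\to R/BC$, and this map is onto. Its composite with $R/BC\to R/\cJ=\Lam$ is the identity, so $BC=\cJ$.
\end{proof}

\section{The New Proof}

\subsection{Off-diagonal entries and class groups}
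Our aim is a surjection $X_\chi(1)\onto\cJ/\cJ^2$. Consider the finitely generated $\Lam$-modules $\bar B=B/\cJ B$ and $\bar C=C/\cJ C$, and the character $\nu=\kappa^{-1}\dia{-}$, which is residually $\chi$.

\begin{lem}
\label{lem:entries}
The entries $b$ and $c$ induce continuous homomorphisms $\bar b:G_\infty\to\bar B$ and $\bar c:G_\infty\to\bar C$, whose images generate $\bar B$ and $\bar C$ over $\Lam$. For $\sigma\in G$ and $\tau\in G_\infty$,
\begin{equation}
\label{eq:conj}
\bar b(\sigma\tau\sigma^{-1})=\nu(\sigma)\bar b(\tau),\qquad \bar c(\sigma\tau\sigma^{-1})=\nu(\sigma)^{-1}\bar c(\tau).
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lem:J}, products of off-diagonal elements vanish in $E/\cJ E$, and the diagonal entries of $\rho$ become characters that are trivial on $G_\infty$ and have ratio $a/d=\nu$. Additivity and \eqref{eq:conj} follow by multiplying matrices.

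The submodules generated by the images of $\bar b$ and $\bar c$ together form a two-sided ideal of $E/\cJ E$. The quotient algebra is spanned by the image of the abelian group $G/G_\infty$, so it is commutative. But $ey-ye=\pm y$ for $y$ in either off-diagonal corner, so both corners of the quotient are zero.
\end{proof}

\begin{prop}
\label{prop:BC}
\begin{enumerate}
\item The map $\bar b$ induces a surjection $X_\chi(1)\onto\bar B$.
\item If $X_\theta=0$, then $C$ is a cyclic $R$-module.
\item If $X_\theta=0$, then there is a surjection of $\Lam$-modules $X_\chi(1)\onto\cJ/\cJ^2$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The group $\bar B$ is abelian and pro-$p$, and $\ker\bar b$ is normal in $G$ by \eqref{eq:conj}. So $\bar b$ factors through $X$ provided that it kills $I_\ell\cap G_\infty$ for each $\ell\mid Np$. For $\ell=p$, this is part of the ordinary condition. For $\ell\mid N$, hypothesis (a) gives $\sigma\in I_\ell$ for which $\nu(\sigma)-1=\theta(\sigma)-1$ is a unit. If $\tau\in I_\ell\cap G_\infty$, then $\sigma\tau\sigma^{-1}\tau^{-1}$ lies in the wild inertia group, which is pro-$\ell$. Hence
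\[
0=\bar b(\sigma\tau\sigma^{-1}\tau^{-1})=(\nu(\sigma)-1)\bar b(\tau),
\]
and $\bar b(\tau)=0$. On $X$, formula \eqref{eq:conj} reads $\bar b(\kappa(\sigma)\sigma x)=\dia{\sigma}\bar b(x)$. So $\bar b$ induces a $\Lam$-linear map $X(1)_\theta\to\bar B$, which is onto by Lemma \ref{lem:entries}.

(2) By Nakayama's lemma, we must show that $\dim_\F\Hom_R(C,\F)\le1$. Let $\alpha\in\Hom_R(C,\F)$. Since $a$ and $d$ are residually trivial on $G_K$, the function $u=\alpha\circ c$ is a continuous homomorphism on $G_K$. As in \eqref{eq:conj}, it satisfies $u(\sigma^{-1}\tau\sigma)=\chi(\sigma)u(\tau)$, and by Lemma \ref{lem:entries} it determines $\alpha$. Thus $\Hom_R(C,\F)$ embeds in the $\chi$-eigenspace of $\Hom(G_K,\F)$. After twisting by $\omega$, that eigenspace is $\Hom(G_K,\mu_p)_\theta$.

Let $\cO_{K,S}=\Z[\zeta_{Np},1/Np]$ and $U=\cO_{K,S}^\times$. Kummer theory gives an exact sequence of $\Delta$-modules
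\[
0\longrightarrow U/U^p\longrightarrow\Hom(G_K,\mu_p)\longrightarrow\Cl(\cO_{K,S})[p]\longrightarrow0.
\]
As $K_\infty/K$ is totally ramified above $p$, the group $X$ surjects onto the $p$-part of the class group of $K$, and so onto that of $\Cl(\cO_{K,S})$. Since $X_\theta=0$, the last term has trivial $\theta$-part.

The torsion subgroup $\mu_p$ of $U\otimes\Z_p$ is odd, so $\dim_\F(U/U^p)_\theta$ is the multiplicity of $\theta$ in $U\otimes\overline{\Q}_p$. By Dirichlet's theorem, $(U\otimes\Q)\oplus\Q$ is the permutation representation on the places of $K$ above $S$. Since $\theta\neq 1$, the multiplicity is therefore the number of places in $S$ on whose decomposition group $\theta$ is trivial. This number is $1$, because $\theta$ is even and is ramified at every prime dividing $Np$.

(3) Let $z$ generate $C$. Then $\cJ=BC=Bz$, so multiplication by $z$ maps $\bar B$ onto $\cJ/\cJ^2$. Now apply (1).
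\end{proof}

\subsection{A numerical criterion from Cramer's rule}
The next theorem is pure algebra. In it and in the remark after it, $\Lam$ may be any complete Noetherian local ring, and the other symbols have only the meaning given in the statement.

\begin{thm}
\label{thm:criterion}
Let $R\xrightarrow{\phi}T\xrightarrow{\pi}\Lam$ be surjections of complete Noetherian local $\Lam$-algebras, let $\cJ=\ker(\pi\circ\phi)$, and let $(m_{ij})$ be an $n\times n$ matrix over $\Lam$ whose determinant $\xi$ is not a zero-divisor. Suppose that
\begin{enumerate}
\item $\cJ/\cJ^2$ has generators $e_1,\dots,e_n$ with $\sum_jm_{ij}e_j=0$ for every $i$, and
\item some $\Lam$-linear map $\lambda:T\to\Lam$ satisfies $\pi=\xi\lambda$ on $\Ann_T(\ker\pi)$.
\end{enumerate}
Then $\phi$ is an isomorphism, and
\[
T\cong\Lam\lb x_1,\dots,x_n\rb/(f_1,\dots,f_n),\qquad f_i\equiv\sum_jm_{ij}x_j\pmod{(x_1,\dots,x_n)^2},
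\]
with $\pi$ given by $x_j\mapsto0$.
\end{thm}

\begin{proof}
Write $x=(x_1,\dots,x_n)$ and $P=\Lam\lb x\rb$. Lifts of the $e_j$ generate $\cJ$, by Nakayama's lemma. Since $R=\Lam\oplus\cJ$ is complete, sending the $x_j$ to these lifts defines a surjection $P\onto R$, which maps $(x)^2$ onto $\cJ^2$. By (1), its kernel contains series $f_i\equiv\sum_jm_{ij}x_j\pmod{(x)^2}$. Let $t_j$ be the image of $x_j$ in $T$. The $t_j$ generate $\ker\pi$, and the composite
\[
P/(f_1,\dots,f_n)\onto R\onto T
\]
is $h\mapsto h(t)$. It suffices to show that this composite is injective.

For $h\in P$, the difference $h(x)-h(x')$ lies in the ideal of $\Lam\lb x,x'\rb$ generated by the $x_j-x_j'$. Substituting $x'=t$, we see that
\begin{equation}
\label{eq:taylor}
h(t)=0\quad\Longrightarrow\quad h\in(x_1-t_1,\dots,x_n-t_n)\,T\lb x\rb.
\end{equation}
In particular, we can write
\begin{equation}
\label{eq:g}
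f_i=\sum_jg_{ij}\cdot(x_j-t_j),\qquad g_{ij}\in T\lb x\rb.
\end{equation}
Let $\delta=\det(g_{ij})\in T\lb x\rb$. Cramer's rule gives
\begin{equation}
\label{eq:cramer}
(x_j-t_j)\,\delta\in(f_1,\dots,f_n)\,T\lb x\rb\qquad\text{for all }j.
\end{equation}

Consider the constant term $\delta(0)\in T$. Setting $x=0$ in \eqref{eq:cramer} gives $t_j\delta(0)=0$, so $\delta(0)\in\Ann_T(\ker\pi)$. Applying $\pi$ to the coefficients in \eqref{eq:g} and comparing linear terms gives $\pi(g_{ij}(0))=m_{ij}$, so $\pi(\delta(0))=\xi$. By (2), it follows that $\lambda(\delta(0))=1$.

Extend $\lambda$, coefficient by coefficient, to a $P$-linear map $T\lb x\rb\to P$. Then $\lambda(\delta)$ has constant term $1$, so it is a unit of $P$. Now let $h\in P$ satisfy $h(t)=0$. By \eqref{eq:taylor} and \eqref{eq:cramer}, we have $h\delta=\sum_if_iq_i$ for some $q_i\in T\lb x\rb$. Applying $\lambda$ gives
\[
h\cdot\lambda(\delta)=\sum_if_i\cdot\lambda(q_i),
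\]
and therefore $h\in(f_1,\dots,f_n)P$.
\end{proof}

\begin{rem}
This contains the isomorphism criterion of Wiles and Lenstra. Let $\Lam$ be a complete discrete valuation ring, let $T$ be finite and free over it, and put $\eta=\pi(\Ann_T(\ker\pi))$. Suppose that $\operatorname{length}(\cJ/\cJ^2)\le\operatorname{length}(\Lam/\eta)<\infty$. A diagonal presentation of $\cJ/\cJ^2$ gives (1), with $\eta\subset(\xi)$. The submodule $\Ann_T(\ker\pi)$ is saturated, hence a direct summand of $T$, so the form $\pi/\xi$ on it extends to $T$. This gives (2).
\end{rem}

We return to the arithmetic setting and deduce \cite[Thm.\ 4.2.8]{WWE17}.

\begin{thm}[Wake--Wang-Erickson]
\label{thm:main}
Let $p$, $N$ and $\theta$ be as in \S\ref{subsec:iwasawa}. If $X_\theta=0$, then the map $\phi:R^\ord_\Db\to\fH$ is an isomorphism, and both rings are complete intersections.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:criterion} with $T=\fH$ and with the matrix of \eqref{eq:presentation}. Hypothesis (1) holds by Proposition \ref{prop:BC}(3), and hypothesis (2) is Lemma \ref{lem:lambda}. We obtain
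\[
R^\ord_\Db\cong\fH\cong\Lam\lb x_1,\dots,x_n\rb/(f_1,\dots,f_n).
\]
The power series ring is regular of dimension $n+2$, and $\fH$ has dimension $2$ because it is finite and free over $\Lam$. Hence $f_1,\dots,f_n$ is a regular sequence.
\end{proof}

\section{Applications}

\subsection{The Eisenstein ideal}
In \cite[\S4.2]{WWE17}, the cotangent module is identified as a step toward the main theorem. Here the identification can be read off afterwards.

\begin{cor}
\label{cor:cotangent}
If $X_\theta=0$, then $X_\chi(1)\cong\cJ/\cJ^2\cong\I/\I^2$ as $\Lam$-modules. In particular, $\I$ is then principal exactly when $X_\chi(1)$ is cyclic.
\end{cor}

\begin{proof}
In the presentation just obtained, $\cJ$ and $\I$ are both generated by the $x_j$. So both cotangent modules are $(x)/((x)^2+(f_1,\dots,f_n))$, which is the module \eqref{eq:presentation}. The last assertion follows by Nakayama's lemma.
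\end{proof}

The results on Sharifi's conjecture and on residually reducible modularity in \cite[\S5]{WWE17} are deduced from the main theorem and this identification, so their proofs apply without change.

\end{document}
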